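\documentclass[10pt]{article}

\usepackage{indentfirst}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{nosep}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ee}{\mathrm e}

\title{Counting shorter even cycles in $C_{2k}$-free graphs of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ex(n,C_{2\ell},C_{2k})$ be the largest number of $2\ell$-cycles in an $n$-vertex graph with no $2k$-cycle. Han and Chen (2026) proved that, for fixed $k>\ell\ge2$, the graph $K_{k-1}\vee(K_2\cup I_{n-k-1})$ is the unique extremal graph once $n\ge n_0(k,\ell)$, and asked for the least such threshold. For every $k$ above an absolute constant, we determine $\ex(n,C_{2\ell},C_{2k})$ and the extremal graphs for all $n$ and all $2\le\ell<k$. It follows that
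\[
n_0(k,\ell)=3k+\log_2\frac{k}{k-\ell}+O(1)\qquad(k>\ell\ge3),
\]
whereas $n_0(k,2)=(4.0620\ldots)k+O(1)$. Both error terms are bounded by an absolute constant.
\end{abstract}

\section{Introduction}

We consider finite simple graphs. Let $N(H,G)$ be the number of subgraphs of $G$ isomorphic to $H$, and let $\ex(n,H,F)$ be its maximum over all $F$-free graphs $G$ of order $n$. The symbols $K_t$, $I_t$ and $C_t$ stand for the complete graph, the edgeless graph and the cycle of order $t$. The join is denoted by $\vee$, and $(x)_r=x(x-1)\cdots(x-r+1)$.

Following the general work of Alon and Shikhelman~\cite{AS}, the order of magnitude of $\ex(n,C_{2\ell},C_{2k})$ was found by Gishboliner and Shapira~\cite{GS} and by Gerbner, Gy\H{o}ri, Methuku, and Vizer~\cite{GGMV}. For $k>\ell$, the leading constant is due to~\cite{GGMV} when $\ell=2$ and to Liu and Wu~\cite{LW} in general. Exact values for large $n$ were obtained for $(k,\ell)=(3,2)$ by Gy\H{o}ri et al.~\cite{Gy} and for $(k,\ell)=(4,3)$ by Chen and Deng (see~\cite{HC}). Han and Chen~\cite{HC} then proved that
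\[
H_{n,k}:=K_{k-1}\vee(K_2\cup I_{n-k-1})
\]
is the unique extremal graph whenever $k>\ell\ge2$ are fixed and $n$ is large enough. Let $n_0(k,\ell)$ be the least integer such that this holds for all $n\ge n_0(k,\ell)$. Their paper gives no explicit upper bound on $n_0(k,\ell)$. They observed that $n_0(k,\ell)\ge2k$ and asked for its value~\cite[Question~1]{HC}.

Two neighboring problems have also been studied. When all cycles of length at least $2k$ are forbidden, the number of even cycles was maximized for large $n$ by Zhu et al.~\cite{Zhu} and by Zhao and Wang~\cite{ZW}. For the spectral radius of $C_{2k}$-free graphs, Cioab\u{a}, Desai, and Tait~\cite{CDT} showed that $H_{n,k}$ is extremal for large $n$, and Kuang, Liu, Sun, Wang, and Zeng~\cite{KLSWZ} obtained a threshold linear in $k$.

Put
\[
a:=k-1,\qquad b:=n-a,\qquad m:=2\ell,
\]
and write $n-1=q(2k-2)+p$ with $0\le p<2k-2$. Let $L_{n,k}$ consist of $q$ copies of $K_{2k-1}$ and one copy of $K_{p+1}$, all sharing a single vertex. Our main result requires no relation between $n$, $k$ and $\ell$ beyond $\ell<k$ and $n\ge2k$. (For $n<2k$ the complete graph is extremal.)

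\begin{theorem}\label{thm:main}
There is an absolute constant $k_0$ such that, for all $k\ge k_0$, $2\le\ell<k$ and $n\ge2k$,
\begin{equation}\label{eq:main}
\ex(n,C_{2\ell},C_{2k})=\max\{N(C_{2\ell},H_{n,k}),\,N(C_{2\ell},L_{n,k})\},
\end{equation}
where
\begin{align}
N(C_{2\ell},H_{n,k})&=\sum_{j=0}^{\ell}\frac{(a)_{m-j}}{2(m-j)}\binom{m-j}{j}(b)_j
+\sum_{j=2}^{\ell}(a)_{m-j}\binom{m-j-1}{j-2}(b-2)_{j-2},\label{eq:H}\\
N(C_{2\ell},L_{n,k})&=\frac{q\,(2k-1)_m+(p+1)_m}{2m}.\notag
\end{align}
Every extremal graph either is isomorphic to $H_{n,k}$ or has no block with more than $2k-1$ vertices.
\end{theorem}

The graphs of the second kind that attain $N(C_{2\ell},L_{n,k})$ are listed in Proposition~\ref{prop:blocks}. Together with the theorem of Han and Chen for $k<k_0$, Theorem~\ref{thm:main} shows that \eqref{eq:main} holds for all but finitely many triples $(n,k,\ell)$ with $k>\ell\ge2$ and $n\ge 2k$. For $k\ge k_0$ it identifies $n_0(k,\ell)-1$ as the last $n$ for which $N(C_{2\ell},H_{n,k})\le N(C_{2\ell},L_{n,k})$. Locating this point gives the following answer to their question.

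\begin{corollary}\label{cor:threshold}
Let $x_0=4.0620\ldots$ be the root of $2x^2=33+(x-4)^4$ in $[4,4.1]$. For all $k>\ell\ge2$,
\[
n_0(k,\ell)=
\begin{cases}
3k+\log_2\dfrac{k}{k-\ell}+O(1),&\ell\ge3,\\[2mm]
x_0k+O(1),&\ell=2,
\end{cases}
\]
with absolute implied constants.
\end{corollary}

Section~\ref{sec:candidates} compares the two constructions. In Section~\ref{sec:structure} we prove that an extremal graph contains almost all edges of $K_{k,n-k}$ or of $K_{2k}$. Section~\ref{sec:exact} derives the exact structure in each case. The plan of finding a core and then weighing gained against lost cycles is that of~\cite{HC}. Both steps need different arguments here, since $n$ may be linear in $k$ and a counted cycle may exhaust the core.

All estimates refer to a sequence of triples $(n,k,\ell)$ with $k\to\infty$, $2\le\ell<k$ and $n\ge2k$. We pass to subsequences freely. In particular, $m$ is constant or tends to infinity. Implied constants, and constants denoted by $C$, are absolute unless subscripts indicate otherwise. We write $c(G):=2mN(C_m,G)$ for the number of labeled $m$-cycles, and $d_X(v)$ for the number of neighbors of $v$ in $X$. For a symmetric matrix $M$, let $\lambda(M)$ be its spectral radius and $\|M\|_r$ the $r$-norm of its sequence of eigenvalues, which is a norm in $M$. Graphs are identified with their adjacency matrices, so $c(G)\le\|G\|_m^m$. We often use $(N)_j\ge(N/\ee)^j$ for $0\le j\le N$.

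\section{The candidate graphs}\label{sec:candidates}

Denote the summands of the two sums in \eqref{eq:H} by $Y_j$ and $Y_j'$. By~\cite[Proposition~2.1]{HC}, $H_{n,k}$ is $C_{2k}$-free, $\sum Y_j$ counts its $m$-cycles inside $K_a\vee I_b$, and $\sum Y_j'$ counts those through the additional edge. We have
\begin{equation}\label{eq:Y}
Y_\ell=\frac{(a)_\ell(b)_\ell}{m}\ge\frac{(kn/25)^\ell}{m},\qquad
Y_j'=\frac{2j(j-1)}{(m-2j+1)b(b-1)}\,Y_j\le\frac mk\,Y_j.
\end{equation}
Set $\Phi(b):=c(K_a\vee I_b)=2m\sum_jY_j$. Then $\Phi(b)\le c(H_{n,k})\le(1+m/k)\Phi(b)$.

\begin{proposition}\label{prop:blocks}
Suppose that every block of an $n$-vertex graph $G$ has at most $2k-1$ vertices. Then $c(G)\le c(L_{n,k})$. Equality holds exactly when $G$ has $q$ blocks $K_{2k-1}$ and, if $p+1\ge m$, a further block $K_{p+1}$.
\end{proposition}

\begin{proof}
If the blocks have orders $t_i+1$, then $\sum t_i\le n-1$ and $c(G)\le\sum(t_i+1)_m$. Append terms $t_i=1$ until $\sum t_i=n-1$. If $0<t_j\le t_i<2k-2$, moving one unit from $t_j$ to $t_i$ changes the bound by $m(t_i+1)_{m-1}-m(t_j)_{m-1}$. This is nonnegative, and it is positive if $t_i+2\ge m$. Repeating the operation proves both assertions.
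\end{proof}

If $\lambda_+>\lambda_-$ are the roots of $\lambda^2=\lambda+t$, then
\begin{equation}\label{eq:P}
P(t):=\sum_{j=0}^{\ell}\frac{m}{m-j}\binom{m-j}{j}t^j=\lambda_+^m+\lambda_-^m
=\prod_{i=1}^{\ell}\Bigl(1+4t\sin^2\frac{(2i-1)\pi}{2m}\Bigr).
\end{equation}
The first identity is Waring's formula, and the second follows by solving $(\lambda_-/\lambda_+)^m=-1$. For $x\ge2$, let $\lambda_x$ be the positive root of $\lambda^2=\lambda+x-1$, and put
\[
h(x):=P(x-1)=\lambda_x^m+(\lambda_x-1)^m,\qquad
\varphi(x):=\lfloor x/2\rfloor2^m+(x-2\lfloor x/2\rfloor)^m.
\]
For constant $m$ and bounded $n/k$, the counts $c(H_{n,k})$ and $c(L_{n,k})$ equal $h(n/k)k^m$ and $\varphi(n/k)k^m$, up to errors of order $k^{m-1}$.

\begin{lemma}\label{lem:limit}
The largest zero of $h-\varphi$ is $3$ if $m\ge6$, and $x_0$ if $m=4$. The function $h-\varphi$ has positive derivative at this zero and is positive beyond it.
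\end{lemma}

\begin{proof}
Always $\varphi(x)\le2^{m-1}x$. Together with the convexity of $\varphi$ on $[3,4]$, this gives $\varphi(x)\le2^m+1+(2^m-1)(x-3)$ for $x\ge3$. The function $h$ is convex, and $h(3)=\varphi(3)=2^m+1$. If $m\ge6$, then $h'(3)=m(2^{m-1}+1)/3\ge2^m+2$, which proves the claim. If $m=4$, then $h(x)=2x^2-1$. Thus $h-\varphi=2x^2-33-(x-4)^4$ has positive derivative on $(4,5]$, and $h(x)>8x\ge\varphi(x)$ for $x\ge5$.
\end{proof}

The coincidence $h(3)=\varphi(3)$ persists even when $m$ is comparable to $k$.

\begin{lemma}\label{lem:tie}
We have $\Phi(2a)=\ee^{O(m/k)}\bigl((2a)_m+(a)_m\bigr)$.
\end{lemma}

\begin{proof}
Put $u:=2a-m\ge0$. If $u$ is bounded, the nonzero terms of $\Phi(2a)$ have $j=\ell-i$ with $0\le i\le u/2$, and such a term is $\Theta_u(a^{i-u/2}(2a)!)$. The assertion follows in this case, so let $u$ exceed a large absolute constant. From \eqref{eq:P},
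\[
\Phi(2a)=\frac{a!\,(2a)!}{(a+u)!}\,[z^{2a}]\,(1+z)^{a+u}P(z).
\]
Define $\theta\in(1/2,1)$ by $u\theta^2=a(1-\theta)$, and let $t:=\theta/(1-\theta)^2$. Then
\[
\lambda_+=\frac1{1-\theta},\qquad\lambda_-=\frac{-\theta}{1-\theta},\qquad
1+t=\frac{a+u}{u(1-\theta)},\qquad t^2=\frac{a}{u(1-\theta)^3}.
\]
Let $X$ have probability generating function proportional to $(1+tz)^{a+u}P(tz)$. The displayed identities, $a+u+m=3a$ and Stirling's formula give
\[
\frac{\Phi(2a)}{(2a)_m}
=\frac{a!\,u!}{(a+u)!}\frac{(a+u)^{a+u}}{a^au^u}(1+\theta^m)\Pr(X=2a)
=\ee^{O(1/u)}\sqrt{\frac{2\pi au}{a+u}}\,(1+\theta^m)\Pr(X=2a).
\]
By \eqref{eq:P}, $X$ is a sum of independent Bernoulli variables. Since $m=a(2\theta-1)(1+\theta)/\theta^2$, its mean is
\[
\frac a\theta+\frac{m(\theta+\theta^m)}{(1+\theta)(1+\theta^m)}
=2a+\frac{m\theta^m(1-\theta)}{(1+\theta)(1+\theta^m)}\in[2a,2a+1].
\]
With $t_i:=4t\sin^2((2i-1)\pi/2m)$, its variance is
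\[
\sigma^2=\frac{u^2\theta}{a+u}+\sum_{i=1}^{\ell}\frac{t_i}{(1+t_i)^2}.
\]
The local limit theorem gives $\Pr(X=2a)=(1+O(\sigma^{-2}))/\sqrt{2\pi\sigma^2}$. Indeed, the characteristic function of $X-2a$ at $y$ has modulus $\ee^{-\Omega(\sigma^2y^2)}$ on $[-\pi,\pi]$, and real part $\ee^{-\sigma^2y^2/2}(1+O(y^2+\sigma^2y^4+\sigma^4y^6))$ for $|y|\le\sigma^{-2/3}$, so this follows by Fourier inversion.

If $m>a$, then $t_i=\Theta(i^2/u^2)$. Hence $\sigma^2=\Theta(u)$ and $\Phi(2a)=\Theta((2a)_m)$, as required. If $m\le a$, then $\theta=1/2+O(m/k)$ and $\theta<2/3$. Both $\sigma^2$ and $au/(a+u)$ then equal $\ee^{O(m/k)}2a/3$, and both $\theta^m$ and $(a)_m/(2a)_m$ equal $2^{-m}+O(m/k)$. This proves the lemma.
\end{proof}

\begin{proposition}\label{prop:crossing}
Let $n_1(k,\ell)$ be the least integer $n_1\ge2k$ such that $c(H_{n,k})>c(L_{n,k})$ for all $n\ge n_1$. Then $n_1(k,\ell)$ satisfies the estimates of Corollary~\ref{cor:threshold}.
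\end{proposition}

\begin{proof}
By \eqref{eq:Y} and $c(L_{n,k})\le\frac n{2a}(2a+1)_m$, we have $n_1=O(k)$. It suffices to show that the error is bounded along every sequence in which $k\to\infty$ and $m$ is constant or tends to infinity. For constant $m$ this follows from Lemma~\ref{lem:limit}. Let $m\to\infty$.

If $b\ge a$, $j\le m/6$ and $Y_j>0$, then
\[
\frac{Y_{j+1}}{Y_j}=\frac{b-j}{a-m+j+1}\cdot\frac{(m-2j)(m-2j-1)}{(j+1)(m-j-1)}\ge2.
\]
So the average of $j$ with weights $Y_j$ is at least $m/8$. Replacing $b$ by $b+1$ multiplies $Y_j$ by $(b+1)/(b+1-j)$, whence
\begin{equation}\label{eq:growth}
\frac{\Phi(b+1)}{\Phi(b)}\ge1+\frac{m}{8(b+1)}.
\end{equation}
For $b\ge2.1a$ this yields $\Phi(b)\ge(b/2a)^{m/10}\Phi(2a)$, while $c(L_{n,k})=O(mb/a)\Phi(2a)$ by Lemma~\ref{lem:tie}. Hence $c(H_{n,k})>c(L_{n,k})$ in this range.

Now let $b=2a+i$ with $|i|\le a/10$, and put $\Lambda:=\log\frac{k}{k-\ell}$ and $i_0:=\lfloor\Lambda/\log2\rfloor$. We claim that
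\begin{equation}\label{eq:shift}
\log\Phi(2a+i_0)=\log\Phi(2a)+\Lambda+O(m/k).
\end{equation}
If $\ell<k/2$, then $i_0=0$ and $\Lambda=O(m/k)$. Otherwise, the nonzero terms have $m-a\le j\le\ell$, so each of the $i_0$ steps multiplies them by $2\exp(O((k-\ell+i_0)/k))$. As $i_0(k-\ell+i_0)=O(k)$, the claim follows.

On the other side, $c(L_{n,k})=(2a+1)_m+(a+i)_m$, and $(2a+1)_m=\ee^{\Lambda+O(m/k)}(2a)_m$. Moreover,
\[
|(a+i)_m-(a)_m|\le|i|\,m\,(a+|i|)_{m-1}\le|i|\,\frac{m}{2a}\,0.6^{m-1}(2a)_m.
\]
Both $(a+i)_m$ and $(a)_m$ vanish unless $m\le1.1a$, in which case $i_0\le1$ and $\Lambda=O(m/k)$. Lemma~\ref{lem:tie} and \eqref{eq:shift} therefore give
\[
\log\frac{c(H_{n,k})}{c(L_{n,k})}=\log\frac{\Phi(2a+i)}{\Phi(2a+i_0)}+O(m/k)+o(|i-i_0|\,m/k).
\]
By \eqref{eq:growth}, each unit increase of $i$ raises the first term by at least $m/(20k)$. The right side thus has the sign of $i-i_0$ once $|i-i_0|$ exceeds an absolute constant. Hence $n_1=3a+i_0+O(1)$.
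\end{proof}

\section{Counting tools and approximate structure}\label{sec:structure}

We first split a $C_{2k}$-free graph into a part of small norm and pieces with small fractional vertex covers. A weighted trace inequality then shows that only two shapes of piece can support enough cycles. From now on, $n/k\to x\in[2,\infty]$ and $m/k\to\mu\in[0,2]$.

\subsection{Counting tools}

We use four classical results.

\begin{theorem}\label{thm:classical}
Let $J$ be a graph of order $N$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{(Bondy and Simonovits~\cite{BS})} If $J$ is $C_{2k}$-free, then $e(J)\le100kN^{1+1/k}$.
\item \textup{(Erd\H{o}s and Gallai~\cite{EG})} If $J$ has no path on $k$ vertices, then $2e(J)\le(k-2)N$.
\item \textup{(Mader~\cite{Mader})} If $J$ has average degree at least $4t$, where $t$ is a positive integer, then $J$ has a $t$-connected subgraph.
\item \textup{(Ore~\cite{Ore})} If $J$ has minimum degree greater than $N/2$, then any two vertices are joined by a Hamilton path.
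\end{enumerate}
\end{theorem}

The next lemma is a version, uniform in $k$, of the codegree estimates in~\cite{GGMV,LW}.

\begin{lemma}\label{lem:four}
Let $G$ be a $C_{2k}$-free graph of order $n$. Then $\|G\|_4^4\le3k\sum_vd(v)^2$. If $z\ge1$ is an integer and $Z$ consists of $\min\{n,zk\}$ vertices of largest degree, then every subgraph $J$ of $G$ satisfies
\[
\|J\|_4^4\le3kn\sum_{v\in Z}d_J(v)+O(z^{-1/3}k^2n^2).
\]
In particular, if $J$ has maximum degree $o(n)$, then $\|J\|_4=o(\sqrt{kn})$.
\end{lemma}

\begin{proof}
Let $f(u,v)=|N(u)\cap N(v)|$. Summing over ordered pairs, we have $\|G\|_4^4=\sum f(u,v)^2$ and $\sum f(u,v)=\sum d(v)^2$. Call a pair of distinct vertices thick if $f(u,v)\ge2k$. The diagonal and the pairs that are not thick contribute at most $2k\sum d(v)^2$. The thick pairs inside a neighborhood $N(w)$ form no path on $k$ vertices, since such a path extends greedily to a $C_{2k}$ through $w$. So $N(w)\cap N(w')$ contains at most $(k-2)f(w,w')$ ordered thick pairs. Summing over $w,w'$ bounds the contribution of the thick pairs by $(k-2)\sum d(v)^2$.

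Let $d_t$ be the $t$th largest degree. Split $V(G)$ into $\lceil n/t\rceil$ sets of size at most $t$, and apply Theorem~\ref{thm:classical}(i) to the union of each set with the $t$ vertices of largest degree. This gives $td_t=O(knt^{1/k})$, so $d_t=O(n(k/t)^{2/3})$ for $t\ge k$. Hence $\sum_{v\notin Z}d(v)^2=O(z^{-1/3}kn^2)$. Now apply the first assertion to $J$. For the last assertion, let $z\to\infty$ slowly.
\end{proof}

A \emph{cover} of a graph $Q$ is a partition $(S,T,I)$ of $V(Q)$ such that every edge meets $S$ or lies inside $T$. Let $\tau(Q)$ be the minimum of $|S|+|T|/2$ over all covers. The following lemma adapts \L{}uczak's method of connected matchings~\cite{Luczak}.

\begin{lemma}\label{lem:decomposition}
For every $\delta>0$ there is $M_\delta$ such that the following holds for large $k$ and all $n\ge2k$. Every $C_{2k}$-free graph $G$ of order $n$ is an edge-disjoint union $G_0\cup G_1$, where $\|G_1\|_4\le\delta\sqrt{kn}$ and $G_0$ is a vertex-disjoint union of at most $M_\delta$ graphs $Q_i$. Moreover,
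\[
\tau\Bigl(\bigcup_{i\in\mathcal J}Q_i\Bigr)\le(1+\delta)k
\]
whenever $|\mathcal J|=1$, or some even cycle of $G$ of length less than $2k$ has an edge in each $Q_i$ with $i\in\mathcal J$.
\end{lemma}

\begin{proof}
Choose constants $\varepsilon\ll\gamma\ll1/z\ll\delta$, and let $Z$ be as in Lemma~\ref{lem:four}. If $n\le z^3k$, apply Szemer\'edi's regularity lemma to $G$. It partitions all but an $\varepsilon$-fraction of the vertices into equal clusters, at least $1/\varepsilon$ and at most $O_\varepsilon(1)$ in number, so that all but an $\varepsilon$-fraction of the pairs are $\varepsilon$-regular. If $n>z^3k$, apply instead its bipartite form~\cite[Section~2]{Tao} to the edges between $Z$ and $V(G)\setminus Z$. This partitions the two sides separately, with the same guarantees, and permits sides of different sizes. In both cases every cluster has $\Omega_\varepsilon(k)$ vertices.

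Let $\Gamma$ be the graph on the clusters whose edges are the $\varepsilon$-regular pairs of density at least $\gamma$. Say that $v$ \emph{sees} a cluster $U$ if $d_U(v)\ge\gamma|U|/2$. Let $G_0$ consist of the edges $uv$ with $u\in U$, $v\in U'$ and $UU'\in E(\Gamma)$ such that $u$ sees $U'$ and $v$ sees $U$. The other edges form $G_1$. In the first case $e(G_1)=O(\gamma z^3kn)$. In the second,
\[
\sum_{v\in Z}d_{G_1}(v)\le|Z|^2+O(\gamma|Z|n)\le kn/z+O(\gamma zkn).
\]
Lemma~\ref{lem:four} gives the bound on $\|G_1\|_4$. Let $Q_i$ be the part of $G_0$ on the $i$th nontrivial component $\Gamma_i$ of $\Gamma$.

We need the following embedding fact.

\smallskip
\noindent$(*)$ \emph{Let $U_1\cdots U_t$, $t\ge2$, be a walk in $\Gamma$ that visits each cluster $U$ at most $(1-\gamma)|U|$ times. Let $X$ contain at most $2\varepsilon|U|$ vertices of each cluster $U$ on the walk. If $u,v\in X$ are distinct, $u$ sees $U_1$ and $v$ sees $U_t$, then there is a path $uv_1\cdots v_tv$ with $v_j\in U_j\setminus X$ for all $j$.}
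\smallskip

To prove it, reserve a set $X'$ of $\lceil\varepsilon|U_t|\rceil$ neighbors of $v$ in $U_t\setminus X$. Choose $v_1,\dots,v_{t-1}$ in order, outside $X\cup X'$. At all times at least $\gamma|U|/2$ vertices of each cluster $U$ on the walk are available. For $j<t-1$ require $v_j$ to have at least $\gamma^2|U_{j+1}|/4$ available neighbors in $U_{j+1}$, and require $v_{t-1}$ to have a neighbor $v_t\in X'$. By regularity, the requirement excludes at most $\varepsilon|U_j|$ of the at least $\gamma^2|U_j|/4$ candidates. This proves $(*)$.

By $(*)$, each edge of $Q_i$ lies in a $4$-cycle. So it suffices to consider an even cycle of length less than $2k$ containing edges $e_i\in E(Q_i)$, $i\in\mathcal J\ne\emptyset$. We first make this cycle sparse in the clusters. For each nonisolated cluster $U$ fix a neighbor $U^*$ in $\Gamma$, and call $v\in U$ typical if it sees $U^*$. At most $\varepsilon|U|$ vertices of $U$ are not typical.

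Traverse each path left by deleting the edges $e_i$ from the cycle. On reaching a typical vertex $u$, find the last typical vertex $v$ of the path that lies in the same cluster and at even distance from $u$. If this distance is at least $4$, delete the vertices between $u$ and $v$, record the pair $u,v$, and continue from $v$. For each path, cluster and parity, at most two typical vertices survive. Hence $O_\varepsilon(1)$ pairs are recorded. Using $(*)$ with the walk $U^*UU^*$, rejoin them one at a time by new paths of length $4$. We obtain an even cycle $C'$ of length less than $2k$ that contains all the $e_i$ and has at most $2\varepsilon|U|$ vertices in each nonisolated cluster $U$.

Give the edges of $\bigcup_{i\in\mathcal J}\Gamma_i$ nonnegative weights $w_e$ of maximum total $\nu$, subject to the weight at each cluster $U$ being at most $|U|$. The dual linear program is a weighted fractional vertex cover problem, and has an optimum with values in $\{0,\frac12,1\}$~\cite{NT}. Therefore $\tau(\bigcup_{i\in\mathcal J}Q_i)\le\nu$.

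Suppose that $\nu>(1+\delta)k$. For each $e_i=uv$, with $u\in U$ and $v\in U'$, we build a walk in $\Gamma_i$. The first step creates the walk $U'U$. Each later step replaces one visit $W$ by $WW'W$ for some edge $WW'$. Perform one such step for each edge of a spanning tree of $\Gamma_i$, and then $\lfloor(1-2\gamma)w_e\rfloor$ steps for each edge $e$. No cluster $W$ is visited more than $(1-\gamma)|W|$ times. Each step adds two visits, and there are more than $k$ steps altogether. We can therefore stop when the total number of visits is $2k-|C'|$. The walks use disjoint sets of clusters, so $(*)$ with $X=V(C')$ turns $C'$ into a $C_{2k}$, a contradiction.
\end{proof}

When $\mu>0$, closed walks outnumber cycles exponentially. We correct for this with weights. Put
\[
\psi(y):=y-1-\log y,
\]
which is nonnegative for $y>0$ and decreasing on $(0,1]$. Let $(V_1,V_2,V_3)=(S,T,I)$ be a cover of $Q$. Set $B_{ij}=0$ for $(i,j)\in\{(2,3),(3,2),(3,3)\}$, and $B_{ij}=1$ otherwise. For fixed $\delta\in(0,1)$, call $(V_g,V_{g'})$ \emph{$\delta$-sparse} if both sets have at least $\delta k$ vertices and at least $\delta|V_g||V_{g'}|$ elements of $V_g\times V_{g'}$ are pairs of distinct nonadjacent vertices. Here $g=g'$ is allowed. If one such pair is specified, we lower $B_{gg'}$ and $B_{g'g}$ to $\xi:=(1-\delta/2)^{\delta^2/20}$. If none is specified, put $\xi:=1$. For $\mathbf q\in(0,1]^3$ define
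\[
M(\mathbf q):=\Bigl(B_{ij}\sqrt{q_i|V_i|\,q_j|V_j|}\Bigr)_{i,j=1}^3.
\]

\begin{lemma}\label{lem:weighted}
We have $\lambda(Q)\le\lambda(M(1,1,1))$. For large $k$ and every graph $G_1$ on $V(Q)$,
\[
c(Q\cup G_1)\le\prod_{i=1}^3\frac{\ee^{|V_i|\psi(q_i)}}{q_i}\cdot
\Bigl(3^{1/m}\lambda(M(\mathbf q))+\frac{\|G_1\|_4}{\xi^2\min_iq_i}\Bigr)^m.
\]
\end{lemma}

\begin{proof}
Since $\xi^2\ge1-\delta$, the $V_i\times V_j$ block of $Q$ has Frobenius norm at most $B_{ij}\sqrt{|V_i||V_j|}$. This gives the first assertion.

For $0<y\le1$ and integers $N\ge1$, $j\ge0$, comparison with an integral gives
\begin{equation}\label{eq:falling}
\frac{(N)_j}{(yN)^j}\le\prod_{yN<i\le N}\frac{i}{yN}\le\frac{\ee^{N\psi(y)}}{y}.
\end{equation}
A template assigns a class $V_i$ to each position of a labeled $m$-cycle, and a label $Q$ or $G_1$ to each edge. We need only templates in which every $Q$-edge joins classes with $B_{ij}>0$. Call a position free if both its edges have label $Q$. Let $t$ be the number of edges with two free ends whose classes form the specified sparse pair, if there is one.

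Fill the free positions by a uniformly random injection that respects the classes. Choose $t':=\lceil\delta^2t/20\rceil\le\delta^2k/8$ disjoint edges among those $t$, and expose their ends one edge at a time. At most $2t'$ vertices are ever exposed, so each edge lands on a nonedge of $Q$ with conditional probability at least $\delta/2$. Thus all $t$ edges land in $Q$ with probability at most $\xi^t$.

Let $K$ be the product in the statement. By \eqref{eq:falling}, the number of cycles with the given template is at most $K\xi^t$, times a factor $q_i|V_i|$ for each free position of class $V_i$, times the number of maps of the other positions into their classes that send the $G_1$-edges into $G_1$.

Let $W$ be the matrix on $V(Q)$ with all entries in $V_i\times V_j$ equal to $B_{ij}\sqrt{q_iq_j}$, and put $K':=1/(\xi^2\min q_i)$. Expand $\tr(W+K'G_1)^m$ by templates. A template with $s$ edges labeled $G_1$ has at most $2s$ incidences between $Q$-edges and positions that are not free. Compared with the preceding bound, each incidence introduces a factor of at least $\xi\sqrt{\min q_i}$, and $(K')^s$ compensates for these factors. Hence $c(Q\cup G_1)\le K\|W+K'G_1\|_m^m$. Finally, $W$ and $M(\mathbf q)$ have the same nonzero eigenvalues, and $\|G_1\|_m\le\|G_1\|_4$.
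\end{proof}

\subsection{The approximate structure of extremal graphs}

In a graph of order $n$, a \emph{core} is a set of $(1+o(1))k$ vertices that sends $(1-o(1))k(n-k)$ edges to its complement. A \emph{near-clique} is a set of $(2+o(1))k$ vertices that spans $(2-o(1))k^2$ edges. Case (a) of the next lemma is a stability form of a transition found by Feng, Yu, and Zhang~\cite{FYZ} for the spectral radius of graphs with given matching number.

\begin{lemma}\label{lem:model}
Let $x\ge3$, and let $Q$ have order $n$ and $\tau(Q)\le(1+o(1))k$. Suppose that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\lambda(Q)\ge(1-o(1))k\lambda_{n/k}$, or
\item $\mu>0$ and $c(Q\cup G_1)\ge\ee^{-o(k)}\Phi(n-a)$ for some graph $G_1$ on $V(Q)$ with $\|G_1\|_4=o(\sqrt{kn})$.
\end{enumerate}
Then, along a subsequence, $Q$ has a core, or $x=3$ and $Q$ has a near-clique.
\end{lemma}

\begin{proof}
Take an optimal cover, with $|S|/k\to s\in[0,1]$, and move vertices from $I$ to $T$ so that $|T|/k\to2-2s$. If the conclusion fails, then for some fixed $\delta>0$ we are in one of four cases:
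\begin{enumerate}[label=(\arabic*)]
\item $0<s<1$;
\item $s=0$ and $x>3$;
\item $s=0$, $x=3$ and $(T,T)$ is $\delta$-sparse;
\item $s=1$ and $(S,I)$ is $\delta$-sparse.
\end{enumerate}
We apply Lemma~\ref{lem:weighted}, specifying the sparse pair in cases (3) and (4).

Suppose first that $x=\infty$. There is a constant $\theta\in(0,1)$ such that $\lambda(M(\alpha,1,1))\le(\theta+o(1))\sqrt{\alpha kn}$ for each fixed $\alpha\in(0,1]$. Taking $\alpha=1$ contradicts (a). In (b) we obtain
\[
\limsup\frac1k\log\frac{c(Q\cup G_1)}{(kn)^\ell}\le\mu\log\theta+\inf_{0<\alpha\le1}\Bigl(\frac\mu2\log\alpha+\psi(\alpha)\Bigr).
\]
The infimum is $-(1-\frac\mu2)\log(1-\frac\mu2)-\frac\mu2$, with $0\log0=0$. By Stirling's formula this equals $\lim\frac1k\log(Y_\ell/(kn)^\ell)$, a contradiction.

Now let $x<\infty$, and put $w:=x-1\ge2$. Given $\alpha\in(0,1]$ and $\beta\in[\frac12,1]$, let $\lambda>0$ satisfy
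\begin{equation}\label{eq:lambda}
\lambda^2=\alpha\lambda+\alpha w\beta,
\end{equation}
and take
\[
\mathbf q=\bigl(\alpha,\ \min\{1,\lambda/2\},\ \min\{1,\beta/s\}\bigr),
\]
with $q_3=1$ if $s=0$. Let $\lambda^*:=\lim\lambda(M(\mathbf q))/k$ and $\Psi:=\lim\sum_i|V_i|\psi(q_i)/k$.

We first bound $\lambda^*$. In case (1), the limit matrix is similar to
\[
\begin{pmatrix}
s\alpha&(2-2s)q_2&(w-1+s)q_3\\ s\alpha&(2-2s)q_2&0\\ s\alpha&0&0
\end{pmatrix}.
\]
It maps $(1,\alpha/\lambda,s\alpha/\lambda)^{\mathsf T}$ to at most $\lambda$ times this vector, with strict inequality in the first coordinate. As the matrix is irreducible, $\lambda^*<\lambda$. In case (2), $\lambda^*=\min\{2,\lambda\}$, and in case (3), $\lambda^*\le\xi\lambda$. In case (4), $(\lambda^*)^2=\alpha\lambda^*+\xi^2\alpha w\beta$. Since $w\beta\ge1\ge\alpha$, equation \eqref{eq:lambda} gives $\alpha w\beta\ge\lambda^2/3$, so $(\lambda^*)^2\le(1-(1-\xi^2)/3)\lambda^2$. For $\alpha=\beta=1$ we have $\lambda=\lambda_x$ and $\mathbf q=(1,1,1)$, and $\lambda^*<\lambda_x$ in all four cases. This contradicts (a).

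Next we bound $\Psi$. Let $\tilde\lambda\le\min\{2,\lambda\}$ be the positive root of $\tilde\lambda^2=\alpha\tilde\lambda+2\alpha\beta$. Then $\alpha+2\beta-\tilde\lambda=4\alpha\beta^2/\tilde\lambda^2$, and therefore
\[
\psi(\alpha)+2\psi(\beta)=2\psi(\tilde\lambda/2)+\psi(4\alpha\beta^2/\tilde\lambda^2)\ge2\psi(q_2).
\]
It follows that
\[
\Psi\le\psi(\alpha)+w\psi(\beta)-(1-s)(w-2)\psi(\beta)-w\bigl(s\psi(\beta)-\psi(q_3)\bigr).
\]
The function $y\psi(y)$ is strictly decreasing on $[\frac12,1]$. Hence $\psi(q_3)\le s\psi(\beta)$, strictly if $0<s<1$ and $\beta<1$. Using the gain in $\Psi$ in cases (1) and (2), and the gain in $\lambda^*$ in cases (3) and (4), we obtain in (b)
\begin{equation}\label{eq:upper-rate}
\limsup\frac1k\log\frac{c(Q\cup G_1)}{k^m}\le\mu\log\lambda+\psi(\alpha)+w\psi(\beta)-g.
\end{equation}
Here $g>0$ can be taken independent of $\alpha$ and $\beta$, as long as $\beta$ stays in a compact subset of $[\frac12,1)$.

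It remains to choose $\alpha$ and $\beta$. For $0<\nu\le\sigma\le1$, put
\[
R(\sigma,\nu):=-(1-\sigma)\log(1-\sigma)-\sigma+\nu\log(w-\nu)+w\psi(1-\nu/w)
+\log\frac{\sigma^\sigma}{\nu^\nu(\sigma-\nu)^{\sigma-\nu}}.
\]
This function is continuous. By Stirling's formula, if $Y_j>0$ and $j/k\to\nu$, then $\frac1k\log(Y_j/k^m)\to R(\mu-\nu,\nu)$.

If $\mu<2$, the intermediate value theorem gives $\nu\in(\max\{0,\mu-1\},\mu/2)$ such that, with $\sigma=\mu-\nu$,
\[
(w-\nu)(\sigma-\nu)^2=(1-\sigma)\sigma\nu.
\]
Take $\alpha=1-\sigma$, $\beta=1-\nu/w$ and $\lambda=\alpha\sigma/(\sigma-\nu)$. Then $\lambda^2=\alpha w\beta\sigma/\nu$, so \eqref{eq:lambda} holds, and
\[
R(\sigma,\nu)=\psi(\alpha)+w\psi(\beta)+(\sigma-\nu)\log\frac{\alpha\sigma}{\sigma-\nu}+\nu\log\frac{\alpha w\beta\sigma}{\nu}
=\psi(\alpha)+w\psi(\beta)+\mu\log\lambda.
\]
Thus \eqref{eq:upper-rate} contradicts (b).

If $\mu=2$, use the parameters belonging to some $\mu'<2$, and let $\mu'\to2$. Then $\sigma,\nu\to1$, $\beta\to1-1/w$ and $\lambda\to0$. In particular $2\log\lambda\le\mu'\log\lambda$ eventually, so the left side of \eqref{eq:upper-rate} is at most $R(1,1)-g$. The term $Y_\ell$ shows that this contradicts (b).
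\end{proof}

\begin{proposition}\label{prop:structure}
Let $G$ be a $C_{2k}$-free graph of order $n$ with $c(G)\ge\max\{c(H_{n,k}),c(L_{n,k})\}$. Along a subsequence, one of the following holds.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item $x\ge3$ and $G$ has a core.
\item $x<4.1$ and $G$ has a near-clique $K_0$. If $x>3$, then in addition $G-K_0$ has average degree at least $0.9(x-2)k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:decomposition} with $\delta\to0$ so slowly that $M_\delta=o(k)$. Put $n':=\max\{n,3a\}$. Then $c(G)=\Omega(\Phi(n'-a))$; for $n<3a$ this follows from $c(G)\ge(2a+1)_m$ and Lemma~\ref{lem:tie}. It is enough to find a subgraph of $G$ that satisfies the hypotheses of Lemma~\ref{lem:model} after being padded with isolated vertices to order $n'$. Indeed, if $x<3$, the padding excludes a core.

Suppose that $\mu>0$. Classify the $m$-cycles by the set of graphs $Q_i$ in which they have an edge. The most popular set has a union $Q$ with $\tau(Q)\le(1+o(1))k$ and $c(Q\cup G_1)\ge2^{-M_\delta}c(G)$. So (b) holds.

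Now let $\mu=0$. By \eqref{eq:Y} and the triangle inequality,
\[
\|G_0\|_m\ge(1-o(1))c(G)^{1/m}.
\]
Also $e(Q_i)\le\tau(Q_i)|V(Q_i)|$, so
\[
\|G_0\|_m^m\le2e(G_0)\lambda(G_0)^{m-2}\le(2+o(1))kn\,\lambda(G_0)^{m-2}.
\]
Since $m=o(k)$, we have $\Phi(n'-a)\ge(1-o(1))^mk^mh(n'/k)$. If $m\to\infty$, these estimates give $\lambda(G_0)\ge(1-o(1))k\lambda_{n'/k}$. They give the same if $m$ is constant and $x=\infty$, because then $h(n/k)\sim2(n/k)^\ell$. In both cases some $Q_i$ satisfies (a).

Finally, let $m$ be constant and $x<\infty$. Put $k':=(1+\delta)k$, $x_i:=|V(Q_i)|/k'$ and $E_i:=2e(Q_i)/k'^2$. An optimal cover with $|S|=sk'$ gives $E_i\le(2-2s)^2+2sx_i-s^2$, which is convex in $s\in[0,1]$. Hence
\[
E_i\le\min\{x_i,2\}^2\quad\text{if }x_i\le5/2,\qquad E_i\le2x_i-1\quad\text{if }x_i>5/2.
\]

Suppose that some $x_i>5/2$. Then $\sum E_i\le2x-1+o(1)$. Let $(u,v)=(\lambda_x,\lambda_x-1)$ if $x\ge3$, and $(u,v)=(2,x-2)$ otherwise. In both cases $2x-1\le u^2+v^2$. The eigenvalues of $G_0/k$ thus have sum of squares at most $u^2+v^2+o(1)$ and sum of $m$th powers at least $u^m+v^m-o(1)$. As $u>v\ge0$, strict convexity forces $\lambda(G_0)\ge(u-o(1))k$. So (a) holds for some $Q_i$.

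Suppose instead that all $x_i\le5/2$. Then
\[
\max\{h(x),\varphi(x)\}-o(1)\le\sum_i\frac{\|Q_i\|_m^m}{k'^m}\le\sum_iE_i^\ell\le\sum_i\min\{x_i,2\}^m\le\varphi(x)+o(1).
\]
By strict convexity one of the graphs, say $Q_1$, has $\|Q_1\|_m\sim2k$ and $E_1\to4$. Thus $\lambda(Q_1)\sim2k$. Pad $Q_1$ to order $3k$. It has no core, so Lemma~\ref{lem:model} gives a near-clique $K_0\subseteq V(Q_1)$. If $x>3$, then $h(x)\le\varphi(x)$ and Lemma~\ref{lem:limit} force $m=4$ and $x\le x_0<4.1$. In that case
\[
\Bigl(\sum_{i\ne1}E_i\Bigr)^2\ge\sum_{i\ne1}E_i^2\ge\varphi(x)-16-o(1)\ge\min\{x-2,2\}^4-o(1).
\]
Since $(2/2.1)^2>0.9$, this gives the average degree required in (B).
\end{proof}

\section{Exact structure and the proof of the main theorem}\label{sec:exact}

Throughout this section $G$ is $C_{2k}$-free. A linear forest is a possibly empty union of vertex-disjoint paths, each with at least one edge.

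\subsection{Graphs with a core}

Assume that $x\ge3$ and that $G$ has a core $A_0$. After removing $o(k)$ vertices from $A_0$, we may assume that $|A_0|\le k-1$ and that each vertex of $A_0$ has $(1-o(1))(n-k)$ neighbors outside $A_0$. Any two vertices of $A_0$ then have at least $1.9k$ common neighbors outside $A_0$.

We enlarge the core as follows. Given $A_i$, put
\[
d_i:=k-1-|A_i|,\qquad D_i:=20(d_i+1),\qquad B_i:=\{v\notin A_i:d_{A_i}(v)\ge D_i\}.
\]
If $d_i\ge0$ and some $v\notin A_i$ has at least $D_i$ neighbors in $B_i$, let $A_{i+1}:=A_i\cup\{v\}$. Otherwise stop. The sets $A_i\cup B_i$ increase with $i$. Let $A,B,d,D$ be the final values, so that $D=o(k)$, and put
\[
R:=V(G)\setminus(A\cup B),\qquad r:=|R|.
\]
All but $o(n)$ vertices outside $A_0$ have at least $k/2$ neighbors in $A_0$, so $r=o(n)$. Define the \emph{excess} of a subgraph $F$ by
\[
\exc_A(F):=e(F)-\sum_{v\in A}d_F(v)=e(F-A)-e(F[A]).
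\]

\begin{lemma}\label{lem:forest}
There is no linear forest $F\subseteq G$ with all ends in $A\cup B$, with at most $8(d+1)$ vertices in $A\cup B$, and with $\exc_A(F)$ an even number in $[2d+2,k]$. In particular, $d\ge0$.
\end{lemma}

\begin{proof}
Suppose that $F$ exists. Extend each end in $B$ to a new vertex of $A$, which does not change the excess. For the last index $i$, the forest now has all ends in $A_i$, has at most $16(d_i+1)$ vertices in $A_i\cup B_i$, and has $\exc_{A_i}(F)$ even and at least $2d_i+2$.

These properties can be passed from $i+1$ to $i$. If $A_{i+1}=A_i\cup\{v\}$, attach $2-d_F(v)$ paths $vu'u$, using new vertices $u'\in B_i$ and $u\in A_i$. Here $d_F(v)=0$ if $v\notin V(F)$. This is possible because $D_i>16d_i+5$. At most five vertices are added, and the new excess with respect to $A_i$ is two more than the old excess with respect to $A_{i+1}$.

We end with a forest that has its ends in $A_0$, has $o(k)$ vertices in $A_0$, and has excess $2t$ with respect to $A_0$, where $d_0+1\le t\le k/2+o(k)$. Add one-vertex paths from $A_0$ until exactly $k-t\le|A_0|$ vertices of $A_0$ are used. Join the paths cyclically through new common neighbors outside $A_0$. This can be done greedily, since the resulting cycle has $k+t<1.9k$ vertices outside $A_0$. It has length $2k$, a contradiction.

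If $d=-1$, the empty forest would have the stated properties. So $d\ge0$.
\end{proof}

\begin{lemma}\label{lem:local}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $d_B(v)<D$ for $v\notin A$, and $d_A(v)<D$ for $v\in R$.
\item $e(G[B])\le D^2$, and $e(G[B])\le1$ if $d=0$.
\item If an $m$-cycle has exactly $e$ edges in $G-A$, then $e\le2d+1$ or $e\ge m/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the construction. By Lemma~\ref{lem:forest}, $G[B]$ contains no linear forest with $2d+2$ edges. So it has a vertex cover of size at most $4d+2$, and it has at most one edge if $d=0$. With (i), this proves (ii).

For (iii), suppose that $2d+2\le e<m/4$. The cycle then has at least two vertices in $A$. Cut it into paths at its vertices in $A\cup B$. A piece that is an edge inside $A$ has excess $-1$. The excess of any other piece is its number of edges in $G-A$. The total excess is even. Select $2d+2$ pieces of positive excess, or all of them if there are fewer. If their total excess is odd, add one more piece of odd excess. The union has even excess in $[2d+2,e]$, at most $4d+6$ vertices in $A\cup B$, and at most $3e+1<m$ edges. It is therefore a linear forest forbidden by Lemma~\ref{lem:forest}.
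\end{proof}

\begin{lemma}\label{lem:core}
If $x\ge3$ and $G$ has a core, then for large $k$ either $G\cong H_{n,k}$ or $c(G)<c(H_{n,k})$.
\end{lemma}

\begin{proof}
If $d=r=0$, then $G\subseteq H_{n,k}$ by Lemma~\ref{lem:local}(ii). Every edge of $H_{n,k}$ lies in an $m$-cycle counted by $Y_\ell$ or $Y_\ell'$, so the assertion holds. Assume that $d+r\ge1$, and put
\[
G':=G-A,\qquad\rho:=\frac{d+r}{n},\qquad\kappa:=\frac Dk,\qquad
\zeta:=\max\Bigl\{\sqrt\kappa,\frac{\|G'\|_4}{\sqrt{kn}}\Bigr\}.
\]
The maximum degree of $G'$ is at most $D+r=o(n)$, so $\zeta=o(1)$ by Lemma~\ref{lem:four}. Also $\rho=o(1)$ and $D\le40\rho n$. Lemma~\ref{lem:local} gives
\begin{equation}\label{eq:Bdegrees}
\sum_{v\notin A}d_B(v)^2\le D(2D^2+Dr)=O(D^2\rho n).
\end{equation}

\smallskip
\noindent\emph{Step 1: weighted paths in $G'$.}
Define a vector $y$ by $y_v=1$ on $B$ and $y_v=\sqrt{3\kappa}$ on $R$. A \emph{defect} is a directed path in $G'$ other than a single vertex of $B$. If it runs from $u$ to $v$, possibly with $u=v$, its weight is $y_uy_v$. Write the total weight of the defects with $i$ edges as $\omega_i\,n(kn)^{i/2}$. Then $\omega_0=3\kappa r/n$. Separating the edges inside $B$, between $B$ and $R$, and inside $R$, we get
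\[
\omega_1n\sqrt{kn}\le2e(G[B])+2\sqrt{3\kappa}\,Dr+3\kappa\zeta\sqrt{kn}\,r.
\]
For $i\ge2$, the total weight is at most $y^{\mathsf T}(G')^iy\le(\zeta\sqrt{kn})^{i-2}|G'y|^2$, where $|\cdot|$ is the Euclidean norm. By \eqref{eq:Bdegrees}, $|G'y|^2=O(D^2\rho n+\kappa\zeta^2knr)$. Thus $\omega_1=O(\kappa\rho)$, and $\omega_i=O(\kappa\rho\zeta^i)$ for $i\ne1$. In particular,
\begin{equation}\label{eq:omega}
\omega_i=O(\kappa\rho\zeta^{i-1})=O(\rho\zeta^{i+1})\qquad(i\ge0).
\end{equation}
The part $\omega_1'$ of $\omega_1$ that comes from edges not inside $B$ satisfies the stronger bound $\omega_1'=O(\kappa\rho\zeta)$.

\smallskip
\noindent\emph{Step 2: classifying the cycles.}
Consider an $m$-cycle with $s\ge1$ vertices in $A$. It can be rooted in $A$ and directed in $2s$ ways. Deleting $A$ leaves $j\le s$ paths. Suppose that $t$ of them are defects, with $e_1,\dots,e_t$ edges in order, and let $e=\sum e_i$. Then $m=s+j+e$.

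Once the defects and their positions are fixed, each $A$-position next to an end in $R$ has fewer than $D$ choices. If there are $u$ such positions, the $A$-positions can be filled in at most $D^u(a-d-u)_{s-u}\le(3\kappa)^u(a-d)_s$ ways. Each $A$-position is next to at most two ends, so $(3\kappa)^u$ is at most the product of the weights of the defects. Since $|B|=b+d-r$, the given parameters contribute at most
\[
U:=\frac1{2s}\binom sj\binom jt(a-d)_s\,(b+d-r)_{j-t}\;n^t(kn)^{e/2}\prod_{i=1}^t\omega_{e_i}
\]
to $N(C_m,G)$.

\smallskip
\noindent\emph{Step 3: cycles with $e\ge m/4$.}
As $j\le s$, we have $k^sn^j(kn)^{e/2}\le(kn)^\ell$. If $e\ge m/4$, then \eqref{eq:omega} gives $U\le4^m\rho(C\zeta)^{m/4}(kn)^\ell$. There are at most $C^m$ choices of parameters. For the cycles that avoid $A$, note that $\sum_{v\notin A}d_R(v)^2\le\lambda(G')^2r\le\zeta^2knr$. Lemma~\ref{lem:four} and \eqref{eq:Bdegrees} then give $\|G'\|_4^4=O(\rho\zeta^2k^2n^2)$, so $c(G')\le\|G'\|_m^m=O(\rho\zeta^{m-2})(kn)^\ell$. By \eqref{eq:Y}, the number of cycles with at least $m/4$ edges in $G'$ is therefore at most
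\begin{equation}\label{eq:irregular}
\rho(C\zeta^{1/4})^m(kn)^\ell=o(\rho Y_\ell).
\end{equation}

\smallskip
\noindent\emph{Step 4: cycles with $e\le2d+1$.}
If $d=0$, set aside the cycles whose only edge in $G'$ is the edge of $G[B]$. They lie in a copy of $H_{n,k}$ and use its additional edge, so there are at most $\sum Y_j'$ of them. For the remaining cycles with $d=0$ and $e=1$, we replace $\omega_1$ by $\omega_1'$ in $U$.

Assume that $U>0$. Write $e=f+g$ with nonnegative integers $f,g$ such that $|f-g|\le1$ and $f\le d$. Put $s':=s+f$ and $j':=j+g$. Then $s'+j'=m$ and $j'\le s'\le a$, because $s-j\equiv e\pmod2$. We compare $U$ with $Y_{j'}$. We have
\[
(a)_{s'}\ge(k/2)^f(a-f)_s,\qquad(b)_{j'}\ge(n/4)^{g+t}(b)_{j-t}.
\]
Since $b\ge1.9a$,
\[
\frac{(a-d)_s}{(a-f)_s}\cdot\frac{(b+d-r)_{j-t}}{(b)_{j-t}}
\le\exp\Bigl(\sum_{i=0}^{j-t-1}\frac{-1.9(d-f)+d-r}{b-i}\Bigr)
\le\exp\bigl(4f-0.9\rho(j-t)\bigr).
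\]
Using also $s'/s\le2^f$, we obtain
\begin{equation}\label{eq:compare}
U\le Y_{j'}\,\ee^{-0.9\rho j'}\binom{j'}t\,\chi\prod_{i=1}^tC^{e_i+1}\omega_{e_i},
\qquad\chi:=\frac{\binom sj}{\binom{s'}{j'}}\Bigl(\frac kn\Bigr)^{(g-f)/2}.
\end{equation}

If $e$ is even, then $\chi\le1$. If $e=2v+1$, then $s-j\ge1$, and the choices $f=v$ and $f=v+1$ give, respectively,
\[
\chi\le\frac{j+v+1}{s-j}\sqrt{\frac kn}
\qquad\text{and}\qquad
\chi\le\frac{s-j+1}{s+v+1}\sqrt{\frac nk}.
\]
The product of these bounds is at most $2$. If $e<2d+1$, both choices are allowed, and we take one with $\chi\le2$. If $e=2d+1$, we take the first, for which $\chi\le k$. We claim that in all cases
\begin{equation}\label{eq:absorb}
\chi\prod_{i=1}^t\omega_{e_i}\le\prod_{i=1}^t\rho\bigl(C\sqrt\zeta\bigr)^{e_i+1}.
\end{equation}
For $e\le2d$ this follows from \eqref{eq:omega}. For $e=1$ and $d=0$, use in addition $k\omega_1'=O(\rho\zeta)$. For $e=2d+1\ge3$, apply the first bound of \eqref{eq:omega} to one factor and the second to the others. The left side is then at most $D\,C^t\rho^t\zeta^{e+t-2}$. Since $D\le20^e$ and $e+t-2\ge(e+t)/2$, the claim follows.

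For given $j'$ and $(e_1,\dots,e_t)$ there are at most two pairs $(s,j)$, and only one if $t=0$. Moreover, $\sum_{i\ge0}\rho(C\sqrt\zeta)^{i+1}=o(\rho)$. By \eqref{eq:compare}, \eqref{eq:absorb} and the binomial theorem, the terms assigned to $j'$ sum to at most
\[
Y_{j'}\,\ee^{-0.9\rho j'}(1+o(\rho))^{j'}\le Y_{j'}\,\ee^{-0.8\rho j'}.
\]

By Lemma~\ref{lem:local}(iii), all cycles have now been counted. Since $\ee^{-0.8\rho\ell}\le1-\rho$, adding \eqref{eq:irregular} gives
\[
N(C_m,G)\le\sum_jY_j+\sum_jY_j'-\rho Y_\ell+o(\rho Y_\ell)<N(C_m,H_{n,k}).\qedhere
\]
\end{proof}

\subsection{Graphs with a near-clique}

\begin{lemma}\label{lem:clique}
If $G$ is $2$-connected, has order $n\ge2k$ and satisfies alternative \textup{(B)} of Proposition~\ref{prop:structure}, then $c(G)<(2k-1)_m$ for large $k$.
\end{lemma}

\begin{proof}
Remove $o(k)$ vertices from $K_0$ so that $|K_0|\le2k-1$ and $G[K_0]$ has minimum degree $(2-o(1))k$. Start with $K=K_0$, and write $d:=2k-1-|K|$. While $d\ge0$ and some vertex outside $K$ has at least $5(d+1)$ neighbors in $K$, add it to $K$. For the final set $K$ we claim the following.

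\smallskip
\noindent$(**)$ \emph{No linear forest has all its ends in $K$, at most $3(d+1)$ vertices in $K$, and between $d+1$ and $1.9k$ vertices outside $K$.}
\smallskip

Suppose that $F$ is such a forest. Remove the added vertices $v$ from $K$ in reverse order, each time joining $v$ to $2-d_F(v)$ new vertices of the remaining set. At each step, $d$ and the number of outside vertices of $F$ both increase by one, and the bound $3(d+1)$ is preserved. We reach a forest with its ends in $K_0$, with $o(k)$ vertices in $K_0$, and with between $2k-|K_0|$ and $(1.9+o(1))k$ vertices outside $K_0$. Join its paths into a single path $F'$ through common neighbors in $K_0$. Choose $2k-|V(F')|\ge0.09k$ further vertices of $K_0$. Theorem~\ref{thm:classical}(iv), applied to these vertices and the ends of $F'$, closes $F'$ to a $C_{2k}$. This proves $(**)$. The empty forest shows that $d\ge0$.

An \emph{ear} is a path with its two ends in $K$ and a nonempty interior outside $K$. We next show that $G-K$ has no $(d+100)$-connected subgraph $J$ with $n-|K|-|V(J)|\le1.8k$. Otherwise, take two disjoint paths from $K$ to $J$, with interiors outside $K\cup V(J)$ and ends $u,v\in V(J)$. Take a path with $d$ edges in $J-v$ starting at $u$. Deleting its first $d$ vertices leaves $J$ $100$-connected, so by Menger's theorem it can be continued to $v$ through at most $n/100$ further internal vertices. We obtain an ear with between $d+2$ and $1.9k$ internal vertices, contrary to $(**)$.

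If $x>3$, then (B) and Theorem~\ref{thm:classical}(iii) give a $\lceil0.2(x-2)k\rceil$-connected subgraph $J$ of $G-K$. It satisfies $n-|K|-|V(J)|\le(0.8(x-2)+o(1))k\le1.8k$, a contradiction.

So $x\le3$, and $n-|K|\le1.1k$. Since $G$ is $2$-connected and $n>|K|$, an ear exists, and $(**)$ gives $d\ge1$. By Theorem~\ref{thm:classical}(iii), $e(G-K)=O(dk)$. Each vertex outside $K$ has $O(d)$ neighbors in $K$. Hence the set $E'$ of edges not inside $K$ has size $O(dk)$. The number of labeled $m$-cycles with all edges in $E'$ is at most
\[
(2|E'|)^\ell\le(Cd/k)^\ell(2k-1)_m=o(d/k)\,(2k-1)_m.
\]

Let $w_j$ be the number of directed paths with $j$ edges, all in $E'$, and with both ends in $K$. Then $w_2=O(d^2k)$. Choosing alternate edges gives $w_j\le(Cd/k)^{\lfloor(j+1)/2\rfloor}n^{j+1}$ for $j\ge3$. Hence
\[
\omega:=\sum_{j\ge2}w_j(15/k)^{j+1}=O(d^2/k^2).
\]

Consider an $m$-cycle that has an edge inside $K$ and $e$ vertices outside $K$. Then $e\le d$, since otherwise at most $d+1$ of its ears would violate $(**)$. Its edges in $E'$ form vertex-disjoint paths of the kind just counted, with $v$ vertices in total, say. Given these paths and their positions, the number of ways to fill the other positions is at most
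\[
\bigl(2k-1-v-(d-e)\bigr)_{m-v}
\le\frac{(2k-1)_m}{(2k-1)_v}\exp\Bigl(-\frac{(d-e)(m-v)}{2k}\Bigr)
\le(2k-1)_m\,\ee^{-dm/2k}\Bigl(\frac{15}k\Bigr)^v.
\]
The last step uses $(2k-1)_v\ge(k/2)^v$ and $e\le v$. Each of the $m$ positions starts at most one path. Therefore
\[
\frac{c(G)}{(2k-1)_m}\le\ee^{-dm/2k}(1+\omega)^m+o(d/k)\le\ee^{-4d/3k}+o(d/k)<1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both candidates are $C_{2k}$-free. By Proposition~\ref{prop:blocks}, it suffices to prove the last assertion of the theorem. Suppose that it fails along a sequence with $k\to\infty$. Thus $G$ is extremal, $G\not\cong H_{n,k}$, and $G$ has a block $J$ of order $n'\ge2k$. By Lemma~\ref{lem:core}, $G$ satisfies alternative (B) of Proposition~\ref{prop:structure}. So $n\le4.1k$, and $G$ has a near-clique $K_0$. After removing $o(k)$ vertices, $G[K_0]$ is $2$-connected, and hence lies in one block.

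The block $J$ is extremal for its own order, because replacing it by any $C_{2k}$-free graph on the same vertices creates no $C_{2k}$. In particular $c(J)\ge(2k-1)_m$. Apply Proposition~\ref{prop:structure} to $J$. Lemma~\ref{lem:clique} excludes (B), so (A) holds. Hence $n'\ge(3-o(1))k$, and $J\cong H_{n',k}$ by Lemma~\ref{lem:core}.

Since $n'+|K_0|>n+1$, the block containing $K_0$ is $J$. But any $(2+o(1))k$ vertices of $H_{n',k}$ span at most $(3/2+o(1))k^2$ edges, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
For $k\ge k_0$, Theorem~\ref{thm:main} gives $n_0(k,\ell)=n_1(k,\ell)$, and Proposition~\ref{prop:crossing} applies. For the finitely many remaining pairs, $n_0(k,\ell)$ is finite by~\cite{HC}, so they are absorbed into the error term.
\end{proof}

\section{Concluding remarks}

For $\ell=2$ and large $k$, the orders $n$ at which $H_{n,k}$ is extremal do not form an interval. Indeed, $h(3.5)>\varphi(3.5)$, while $h(4)=31<32=\varphi(4)$. Thus $H_{n,k}$ is the unique extremal graph near $n=3.5k$, is not extremal near $n=4k$, and is again the unique extremal graph from $x_0k+O(1)$ onward.

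The constant $k_0$ comes from the regularity lemma and a limiting argument, and we have not estimated it. The finitely many triples covered neither by Theorem~\ref{thm:main} nor by~\cite{HC} are not settled here.

\medskip
\noindent\textbf{Question.} Does Theorem~\ref{thm:main} hold with $k_0=3$?

\end{document}
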